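\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\dw}{\partial_{\omega}}
\newcommand{\dr}{\partial_{\rho}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{defn}{Definition}

\begin{document}
\title{\bf\large Symmetry classification of variable coefficient nonlinear
Schr\"odinger equations in $n$ space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lie point symmetries are studied for nonlinear Schr\"odinger equations in $n$
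space dimensions whose dispersion matrix, drift, potential and non-logarithmic
modular nonlinearity all depend on space and time. For definite dispersion,
every possible dimension of the symmetry algebra is found. Apart from equations
equivalent to the standard power-law equation, the dimensions are exactly the
numbers $e+\sum l_i(l_i+3)/2$ with $e\in\{1,2\}$ and $\sum l_i\le n$. All
equations whose algebra has dimension at least $n(n+1)/2+3$ are reduced to
explicit canonical forms. Above this threshold the equation must be Galilei
invariant, and for indefinite dispersion the sharp threshold is higher by one.
In the genuine cubic-quintic case the dimension is at most $n(n+3)/2+2$ in any
signature, and for $n\ge2$ exactly three families attain this bound.
\end{abstract}

\section{Introduction}

The subject of this paper is the Lie point symmetry algebra $L$ of the
nonlinear Schr\"odinger equation
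\begin{equation}\label{main}
iu_t+f^{ab}(t,x)\,u_{ab}+k^a(t,x)\,u_a+S(t,x,|u|)\,u=0,\qquad x\in\R^n .
\end{equation}
Subscripts denote derivatives and repeated indices are summed. The matrix
$f=(f^{ab})$ is real, symmetric and nondegenerate, of any signature, while $u$,
$k^a$ and $S$ are complex-valued. The coefficients are real analytic in $t$,
$x$ and $\rho=|u|>0$. Our only other assumption is
\begin{equation}\label{nonlog}
(\rho S_\rho)_\rho\not\equiv0,
\end{equation}
which excludes the linear and logarithmic cases $S=a(t,x)\ln\rho+h(t,x)$. The
main example is the cubic-quintic (CQNLS) equation, for which
\[
S=g(t,x)\rho^2+q(t,x)\rho^4+h(t,x).
\]
It is called genuine if $gq\not\equiv0$. The class \eqref{main} also allows
position dependent mass, curved space, magnetic fields, gain and loss, and
hyperbolic dispersion.

For $n=1$ the cubic equations were classified by Gagnon and Winternitz
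\cite{GW} and the CQNLS equations by \"Ozemir and G\"ung\"or \cite{OG}. The
latter showed that $\dim L\le4$ in the genuine case, with four extremal
families, and that dimensions $5$ and $6$ characterize the standard cubic and
quintic equations. In higher dimensions, equations with $f^{ab}=\delta^{ab}$
and $k=0$ were studied in \cite{PKE,KP}. For these, Kurujyibwami and Popovych
\cite{KP} proved the sharp bound $\dim L\le n(n+3)/2+4$. They also classified
the subclass $S=s(\rho)+h(t,x)$ for $n=2$, and work on $n=3$ was announced in
\cite{MP}. Linear equations with a time independent variable mass or vector
potential were classified in three dimensions by Nikitin \cite{N1,N2}.

We treat the whole class \eqref{main}, for every $n$. When $n\ge2$, neither $f$
nor $k$ can in general be transformed away. Two numbers govern the answer:
\begin{equation}\label{NM}
N=\frac{(n+1)(n+2)}2,\qquad M=\frac{n(n+1)}2+3 .
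\end{equation}
For definite $f$, Theorem \ref{T1} gives the exact set of values of $\dim L$,
and Theorem \ref{T2} lists all equations with $\dim L\ge M$. For indefinite
$f$, Theorem \ref{T2} lists all equations with $\dim L>M+1$. Theorem \ref{T3}
specializes to the genuine CQNLS equation. For $n=1$ we have $M=4$, and the two
theorems of \cite{OG} are recovered. We do not list the equations below these
thresholds.

Several ideas are borrowed from geometry. Filtering a symmetry algebra by
weighted order of vanishing is the method of Tanaka theory, used for gap
problems by Kruglikov and The \cite{KT}. The proof of Proposition \ref{split}
imitates the passage from Rosen to Brinkmann coordinates for plane waves
\cite{BO}. Theorem \ref{T1} is in the spirit of Mann's gap theorem for compact
transformation groups \cite{Mann}. Schr\"odinger operators are also related to
Lorentzian conformal structures in dimension $n+2$ \cite{DGH}, whose submaximal
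symmetry dimension was found by Doubrov and The \cite{DT}. The theorems of
these papers are not used below.

\section{Equivalence transformations}

All considerations are local. We write $u=\rho e^{i\omega}$ and
$P=i\dt+f^{ab}\partial_a\partial_b+k^a\partial_a$.

\begin{defn}
Two equations of the form \eqref{main} are equivalent if, after restriction to
suitable open sets, an analytic point transformation
$(t,x,u)\mapsto(\tilde t,\tilde x,\tilde u)$ maps one to the other.
\end{defn}

Complex conjugation of $u$ is such a transformation. It replaces $(f,k,S)$ by
$(-f,-\bar k,-\bar S)$. The next statement extends results of \cite{OG,KP} to a
matrix $f$.

\begin{prop}\label{equiv}
Up to complex conjugation, every point transformation between two equations
\eqref{main} has the form
\begin{equation}\label{tr}
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad u=W(t,x)\,\tilde u ,
\end{equation}
and the coefficients are related by
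\begin{equation}\label{coef}
\begin{gathered}
\dot T\tilde f^{cd}=f^{ab}X^c_aX^d_b,\qquad
\dot T\tilde k^c=PX^c+2f^{ab}X^c_a\frac{W_b}{W},\\
\dot T\,\tilde S(T,X,\rho)=S(t,x,|W|\rho)+\frac{PW}{W}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let the components $T,X,U$ of the transformation depend on $t,x,u,\bar u$. By
the Cauchy--Kovalevskaya theorem every 1-jet is attained by a solution. Take a
solution with a generic 1-jet and linearize both equations, along this solution
and along its image. The linearized operators satisfy
$\tilde\ell\,\Gamma=\Gamma'\ell$ with invertible real $2\times2$ matrix
functions $\Gamma,\Gamma'$, where $\delta\tilde u=\Gamma\delta u$.

The second order symbols are the scalar quadratic forms $f$ and $\tilde f$ on
space-time covectors. Hence $\Gamma'=\lambda\Gamma$ for a real $\lambda$, and
the total Jacobian of $(T,X)$ identifies $\tilde f$ with $\lambda f$. The
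kernels of these forms are spanned by $d\tilde t$ and $dt$. So the total
derivatives $\mathrm D_aT$ vanish for an open set of 1-jets, which gives
$T=T(t)$.

The coefficients of $\dt$ now give $i\Gamma=\lambda\dot T\,\Gamma i$, so
$\lambda\dot T=\pm1$. After a conjugation, if necessary, the sign is $+$ and
$\Gamma$ is complex linear. In the identity
$f^{ab}\,\mathrm D_aX^c\,\mathrm D_bX^d=\dot T\tilde f^{cd}$ the right side
contains no derivatives of $u$. The terms quadratic in these derivatives, for
$c=d$, therefore give $X=X(t,x)$. Then $\Gamma$ is the derivative of $U$ along
the fibre, so $U$ is holomorphic in $u$. Substitution into the equation
produces the term $U_{uu}f^{ab}u_au_b$, which must vanish. Thus
$u=W\tilde u+u_0(t,x)$.

It follows that $Su$ and $\dot TW\tilde S\tilde u$ differ by a complex affine
function of $u$. So $G=\partial_{\bar u}(Su)=S_\rho u^2/(2\rho)$ satisfies
$(u\partial_u-\bar u\partial_{\bar u})G=2G$, and also the same equation with
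$u-u_0$ in place of $u$. Suppose $u_0\ne0$. Subtracting the two equations shows
that $G$ is constant in one direction of the $u$-plane. Taking a commutator
with the rotation shows that it is constant in the perpendicular direction too.
Then $G=0$, contrary to \eqref{nonlog}. Hence $u_0=0$, and \eqref{coef} follows
from the chain rule.
\end{proof}

Since $t\mapsto-t$ changes the sign of $f$, a definite $f$ will be taken
positive.

\subsection{Flat equations}

Put $\Delta=\sum\epsilon_a\partial_a^2$ and $\ip xy=\sum\epsilon_ax_ay_a$ with
$\epsilon_a=\pm1$, and let $\so$ be the orthogonal Lie algebra of this form. We
call
\begin{equation}\label{flat}
iu_t+\Delta u+S(t,x,|u|)u=0
\end{equation}
a flat equation. From \eqref{coef} one obtains the following known
transformations \cite{OG,KP}.

\begin{cor}\label{flattr}
The form \eqref{flat} is preserved by \eqref{tr} when $\dot T>0$ and
\begin{equation}\label{lens}
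X=\sqrt{\dot T}\,x+\beta(t),\quad W=R(t)e^{i\theta},\quad
\theta=-\frac{\ddot T}{8\dot T}\ip xx
-\frac{\ip{\dot\beta}{x}}{2\sqrt{\dot T}}+\theta_0(t),
\end{equation}
with $R>0$. For $\beta=0$,
\[
\frac{PW}{W}=\frac18\{T;t\}\ip xx-\dot\theta_0
+i\Big(\frac{\dot R}{R}-\frac{n\ddot T}{4\dot T}\Big),
\]
where $\{T;t\}$ is the Schwarzian derivative. In particular, any real term
$\kappa(t)\ip xx$ can be removed from $S$.
\end{cor}

\section{Symmetry algebra and determining equations}

\begin{prop}
The algebra $L$ consists of the vector fields
\begin{equation}\label{vf}
Q=Z+A(t,x)\rho\dr+D(t,x)\dw,\qquad Z=\tau(t)\dt+\xi^a(t,x)\partial_a,
\end{equation}
that satisfy, with $\eta=A+iD$,
\begin{subequations}\label{det}
\begin{align}
&Zf^{ab}-f^{ac}\xi^b_c-f^{bc}\xi^a_c+\dot\tau f^{ab}=0,\label{da}\\
&Zk^b-P\xi^b+\dot\tau k^b+2f^{ab}\eta_a=0,\label{db}\\
&ZS+A\rho S_\rho+\dot\tau S+P\eta=0.\label{dc}
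\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Proposition \ref{equiv}, applied to the flow of $Q$, gives \eqref{vf}.
Inserting the characteristic $\eta u-Zu$ in the linearized equation and using
\eqref{main} gives
\[
[P,\eta-Z]u+(ZS+A\rho S_\rho)u=0,
\]
where $Z$ acts on $S$ at fixed $\rho$. Adding $\dot\tau(Pu+Su)$ eliminates
$u_t$. The coefficients of $u_{ab}$, $u_a$ and $u$ are then \eqref{det}.
\end{proof}

The central element $\dw$ always lies in $L$. With $\Phi=\rho S_\rho$, equation
\eqref{dc} implies
\begin{equation}\label{Phi}
Z\Phi+A\rho\Phi_\rho+\dot\tau\Phi=0 .
\end{equation}
For a flat equation, \eqref{da} and \eqref{db} give $A=A(t)$ and
\begin{equation}\label{flatvf}
\xi=\frac{\dot\tau}2x+\Omega x+\chi(t),\qquad
D=\frac{\ddot\tau}8\ip xx+\frac12\ip{\dot\chi}{x}+\nu(t),
\end{equation}
with a constant $\Omega\in\so$. As in \cite{KP}, the remaining condition is
\begin{equation}\label{class}
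ZS+A\rho S_\rho+\dot\tau S=\frac{\dddot\tau}8\ip xx+\frac12\ip{\ddot\chi}{x}
+\dot\nu-i\Big(\dot A+\frac n4\ddot\tau\Big).
\end{equation}
We write $J_\Omega=(\Omega x)^a\partial_a$ and
$\mathcal D=t\dt+\frac12x^a\partial_a$.

\begin{rmk}\label{rect}
Two normalizations will be used repeatedly.

(i) Consider commuting fields \eqref{vf} whose parts $Z_j$ are pointwise
independent, with $\tau_j=0$ for all but at most one of them, and for that one
$\tau_j$ nowhere zero. A transformation \eqref{tr} turns them into coordinate
translations. Indeed, one rectifies the $Z_j$ and solves the compatible system
$Z_j\ln W=\eta_j$. By \eqref{det}, the coefficients are then independent of the
corresponding coordinates.

(ii) For a flat equation, a symmetry with $\tau>0$ and $\chi=0$ becomes
$\dt+J_\Omega$ under \eqref{lens} with $\dot T=1/\tau$, $\beta=0$ and suitable
$R,\theta_0$. A symmetry with $\tau=1$ and $\Omega=0$ becomes $\dt$ under
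\eqref{lens} with $T=t$, $\dot\beta=-\chi$ and suitable $R,\theta_0$.
\end{rmk}

\subsection{A formula for the dimension}

Take a point $p$ as the origin, with $f(p)=\mathrm{diag}(\epsilon_a)$. Give
$t,x,\dt,\partial_a$ the weights $2,1,-2,-1$, and give $\rho\dr$ and $\dw$
weight $0$. The weight of a nonzero $Q\in L$ is the lowest weight $j$ in its
Taylor series, and the terms of that weight form its leading part.

The terms of weights $j$, $j-1$, $j-2$ in \eqref{da}, \eqref{db}, \eqref{dc},
respectively, say that the leading part solves the determining equations of
$iu_t+\Delta u=0$. By \eqref{flatvf} and \eqref{class} with $S=0$, it is a
combination of the fields in one row of the following table, where $v\in\R^n$.
\[
\begin{array}{r|l}
j&\text{leading parts}\\\hline
-2&\dt\\
-1&v^a\partial_a\\
0&\mathcal D,\quad J_\Omega,\quad \rho\dr,\quad \dw\\
1&G_v=tv^a\partial_a+\frac12\ip vx\dw\\
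2&t^2\dt+tx^a\partial_a-\frac n2t\rho\dr+\frac14\ip xx\dw
\end{array}
\]
Thus $\dim L$ is bounded in terms of $n$. Every open set therefore contains a
box on which $L$ does not grow under further restriction. \emph{Throughout, $L$
is the symmetry algebra on such a box}, which we may shrink freely.

Let $L_0$ be the ideal $\{\tau=0\}$ and put $d=\dim L/L_0$. By Lie's theorem on
vector fields on a line \cite{Olver}, $d\le3$, and after shrinking the box $t$
can be chosen so that the functions $\tau$ span the polynomials of degree less
than $d$. Let $I(t_0)$ be the ideal of $L_0$ formed by the fields whose $\xi$
vanishes on the slice $t=t_0$. Shrinking again, we may assume that
$\Phi_\rho(p,\cdot)\not\equiv0$ at every point $p$, that the orbits of $L_0$ in
$(t,x)$-space have constant dimension $m$, and that $\dim I(t)$ has a constant
value $r+1$.

The leading parts of the elements of $L_0$ are as follows.
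\begin{itemize}
\item In weight $-1$ they fill the $m$-dimensional tangent space $V$ of the
orbit.
\item In weight $0$ they are $J_\Omega+c\dw$, with $\Omega$ in a subalgebra
$\kk\subset\so$. The term $\rho\dr$ is absent because \eqref{Phi} gives
$A(p)=0$.
\item In weight $1$ they are the boosts $G_v$, with $v$ in a subspace $B$.
\end{itemize}
For $Q\in L_0$, equation \eqref{da} says that $\xi$ is a Killing field on each
slice, so it is determined there by its 1-jet at one point. Hence $I(0)$ is
spanned by $\dw$ and the elements of $L_0$ of weight $1$, and $\dim B=r$. We
obtain
\begin{equation}\label{dim}
\dim L=1+m+r+\dim\kk+d .
\end{equation}
Moreover,
\begin{equation}\label{incl}
B\subset V,\qquad \kk\,\R^n\subset V,\qquad \kk B\subset B .
\end{equation}
The first two inclusions hold because, in coordinates that make the orbits
parallel planes, every $\xi$ from $L_0$ takes its values in $V$. The third
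follows from $[J_\Omega,G_v]=-G_{\Omega v}$. By Proposition \ref{equiv}, the
numbers $d$, $m$, $r$ and $\dim\kk$ are invariants of the equation.

\subsection{Symmetries of equations with quadratic potentials}

Consider a flat equation with
\begin{equation}\label{quad}
S=\ip{K(t)x}{x}+s(t,\rho),
\end{equation}
where $K$ is real and self-adjoint. Then \eqref{class} splits into
\begin{subequations}
\begin{gather}
\tau\dot K+2\dot\tau K+[K,\Omega]=\tfrac18\dddot\tau\,\mathrm{Id},\qquad
\ddot\chi=4K\chi,\label{qa}\\
\tau s_t+A\rho s_\rho+\dot\tau s
=\dot\nu-i\big(\dot A+\tfrac n4\ddot\tau\big).\label{qb}
\end{gather}
\end{subequations}
So $m=r=n$, and $\kk$ is the common centralizer of the matrices $K(t)$ in
$\so$. We call an equation \emph{Galilean} if it is equivalent to
\begin{equation}\label{G0}
iu_t+\Delta u+s(t,|u|)u=0 .
\end{equation}
By Corollary \ref{flattr} and the invariance of $\dim\kk$, the equation with
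\eqref{quad} is Galilean exactly when $K(t)$ is scalar.

\begin{prop}\label{gal}
A Galilean equation has $\dim L=N+d$. If $d\ge1$, it is equivalent to
\begin{equation}\label{G1}
iu_t+\Delta u+\kappa\ip xx u+s(|u|)u=0,\qquad \kappa\in\{0,1,-1\}.
\end{equation}
Equation \eqref{G1} has $d\ge2$ if and only if $s=\delta\rho^\sigma+h$ with
$\sigma$ real and $(\Ima h)^2=\kappa(n-4/\sigma)^2$. A Galilean equation with
$d\ge2$ is equivalent to the power-law equation
\begin{equation}\label{G2}
iu_t+\Delta u+\delta|u|^\sigma u=0,\qquad
\delta\in\C\setminus\{0\},\quad\sigma\in\R\setminus\{0\},
\end{equation}
which has $d=3$ if $\sigma=4/n$ and $d=2$ otherwise.
\end{prop}

\begin{proof}
The first claim is \eqref{dim} with $m=r=n$ and $\kk=\so$. If $d\ge1$, take a
symmetry of \eqref{G0} with $\tau>0$ and remove $\Omega$ and $\chi$ by
subtracting an element of $L_0$. Remark \ref{rect}(ii) turns it into $\dt$, and
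a scaling gives \eqref{G1}.

Suppose \eqref{G1} has a symmetry with $\dot\tau\ne0$. Then \eqref{Phi} forces
$s=\delta\rho^\sigma+h$ and $A=-\dot\tau/\sigma$. What remains of \eqref{qa}
and \eqref{qb}, apart from equations for $\chi$ and $\nu$, is
\[
\dddot\tau=16\kappa\dot\tau,\qquad 4(\Ima h)\dot\tau=(4/\sigma-n)\ddot\tau .
\]
A nonconstant solution exists exactly under the stated condition. If $d\ge2$,
we can make the above reduction in a time variable for which both $\tau=1$ and
$\tau=t$ occur. Then $\kappa=\Ima h=0$, and $W=e^{iht}$ removes $h$. Finally,
$\tau=t^2$ is admitted only when $\sigma=4/n$.
\end{proof}

\subsection{Algebras with as many boosts as translations}

The next result produces flat coordinates and removes the drift, using only the
symmetry algebra.

\begin{prop}\label{split}
Let $r=m$, and suppose that $m=n$ or that $f$ is definite. Then \eqref{main} is
equivalent to
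\begin{equation}\label{prod}
iu_t+\Delta_yu+\ip{K(t)y}{y}u+f^{\alpha\beta}(t,z)u_{\alpha\beta}
+k^\alpha(t,z)u_\alpha+S_1(t,z,|u|)u=0 .
\end{equation}
Here $x=(y,z)\in\R^m\times\R^{n-m}$, Greek indices refer to $z$, and $K$ is
real and self-adjoint. The orbits of $L_0$ are the $y$-planes, and $\kk$ is the
common centralizer of the $K(t)$ in $\so(V)$.
\end{prop}

\begin{proof}
Choose $Q_1,\dots,Q_m\in I(0)$ with leading parts $G_{v_1},\dots,G_{v_m}$,
where the $v_j$ form a basis of $B$. Their commutators lie in $L_0$ and have no
terms of weight below $2$, so they vanish. Since $\xi_j=t(v_j+o(1))$, the
fields $\xi_j$ are independent at $p_1=(t_1,0)$ for small $t_1\neq0$. Near
$p_1$ we make $Q_j=\partial/\partial y_j$ by Remark \ref{rect}(i). The
coefficients now depend only on $t$, $z$ and $\rho$. The orbits of $L_0$ have
dimension $m$, so they are the $y$-planes, and \eqref{Phi} gives $A=0$
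throughout $L_0$.

The ideals $I(0)$ and $I(t_1)$ meet only in $\R\dw$. Hence
$[Q_j,Q']\in\R\dw$ for all $Q'\in I(t_1)$, that is,
\[
Q'=a^l(t,z)\partial_{y_l}+\big(c_ly_l+\nu(t,z)\big)\dw
\]
with constants $c_l$. At $p_1$, equation \eqref{db} gives
$c_l=\frac12\ip{v}{\partial_{y_l}}$, where $v=\xi_t(p_1)$ and the product is
that of the metric $f^{-1}$. The vector $v$ ranges over $B=V$, which is
nondegenerate by hypothesis. So every $c\in\R^m$ occurs. After shifting $y$ by
a function of $(t,z)$, we have symmetries
\[
Q'_j=a^l_j(t,z)\partial_{y_l}+\tfrac12y_j\dw,\qquad j=1,\dots,m .
\]
Insert them in \eqref{det}. The $z$-components of \eqref{db} give
$f^{j\alpha}=0$. The mixed components of \eqref{da} then give
$a^l_j=a^l_j(t)$. The $y$-components of \eqref{db} give $f^{lj}=\dot a^l_j(t)$,
and \eqref{dc} gives $k^j=0$.

It remains to normalize $F(t)=(f^{lj})$. Solve
$\dot C=-\frac12C\dot FF^{-1}$ with an initial value for which $CFC^{\mathsf T}$
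is diagonal with entries $\pm1$. Then $CFC^{\mathsf T}$ is constant, and
$\Lambda=\dot CC^{-1}$ is self-adjoint for the form it defines. With $C(t)y$ as
the new $y$, the terms with $y$-derivatives become
$\Delta_yu+i(\Lambda y)^lu_l$. The factor
$W=\exp(-\frac i4\ip{\Lambda y}{y})$ removes the first order term. It adds to
$S$ the expression
$\frac14\ip{(\dot\Lambda+\Lambda^2)y}{y}-\frac i2\tr\Lambda$, which proves
\eqref{prod}.

For fields with $\tau=0$ tangent to the $y$-planes, \eqref{det} now reduces to
$\xi=\Omega y+\chi(t)$ and $\eta=\frac i2\ip{\dot\chi}{y}+i\,\mathrm{const}$,
with $\Omega$ constant, $[K,\Omega]=0$ and $\ddot\chi=4K\chi$. This identifies
$\kk$.
\end{proof}

\subsection{Algebras transitive on space}

Here $m=n$. If also $d\ge2$, take a symmetry with $\tau(0)=0$ and
$\dot\tau(0)=1$, and subtract an element of $L_0$ to make $\xi(p)=0$. The
result is a symmetry $Q_*$ with leading part
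\begin{equation}\label{star}
\mathcal D+J_{\Omega_*}+a\rho\dr+c\dw .
\end{equation}

\begin{lem}\label{dil}
Let $m=n$ and $d\ge2$. If $Q_*$ can be chosen so that all eigenvalues of
$\Omega_*$ have zero real part, then $r=n$.
\end{lem}

\begin{proof}
The operator $\operatorname{ad}Q_*$ does not lower weights. On leading parts of
weight $j$ it acts as $j/2+\operatorname{ad}J_{\Omega_*}$, whose eigenvalues
have real part $j/2$. Group its generalized eigenspaces in $L$ by real part.
This gives a grading $L=\bigoplus_{j=-2}^2L^j$ in which the nonzero elements of
$L^j$ have weight $j$. We have $\dim L^{-2}=1$, $\dim L^{-1}=n$ and
$L^{-2}\cap L_0=0$.

The eigenvalues of $\operatorname{ad}Q_*$ on $L/L_0$ are integers, because
$Q_*$ has $\tau=t+O(t^2)$. Hence $L^{-1}\subset L_0$ and
$[L^{-1},L^{-1}]\subset L^{-2}\cap L_0=0$. So $L^{-2}\oplus L^{-1}$ is abelian.
By Remark \ref{rect}(i) we may assume that $L^{-2}$ is spanned by $\dt$ and
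$L^{-1}$ by the $\partial_a$. Then $f$ and $k$ are constant and $S=s(\rho)$.

Since $Q_*$ normalizes $L^{-2}$ and $L^{-1}$, it has $\tau=t$, constant $\eta$
and $\xi=Hx$, where the eigenvalues of the constant matrix $H$ have real part
$1/2$. Equation \eqref{db} becomes $Hk=k$, so $k=0$. The equation therefore
admits all $n$ boosts.
\end{proof}

\begin{lem}\label{cent}
In any signature, the centralizer in $\so$ of a nonscalar self-adjoint matrix
$K$ has dimension at most $\binom{n-1}2$.
\end{lem}

\begin{proof}
Choose $v$ with $Kv\notin\R v$. Identify $\so$ with bivectors and self-adjoint
matrices with symmetric tensors. Then $[K,v\wedge w]$ is a nonzero multiple of
$Kv\cdot w-v\cdot Kw$, the products being symmetric. This vanishes only if $v$
divides $Kv\cdot w$, that is, only if $w\in\R v$. So $\Omega\mapsto[K,\Omega]$
has rank at least $n-1$.
\end{proof}

\begin{prop}\label{trans}
Let $m=n$ and let the equation be non-Galilean. Then
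\begin{equation}\label{bound}
\dim L\le M-1+\min(d,2).
\end{equation}
If $f$ is definite, then $d\le1$, and $\dim L=M$ holds exactly when $n\ge2$ and
the equation is equivalent to
\begin{equation}\label{trap}
iu_t+\Delta u+\big(a|x|^2+c\,(\mathbf e\cdot x)^2\big)u+s(|u|)u=0,
\qquad a,c\in\R,\quad c\ne0 .
\end{equation}
Here $\mathbf e=(0,\dots,0,1)$ if $n\ge3$, and
$\mathbf e=(\cos\lambda t,\sin\lambda t)$ with $\lambda\in\R$ if $n=2$.
\end{prop}

\begin{proof}
There are two cases.

\medskip\noindent (i) $r<n$. Let $\mathfrak s\supset\kk$ be the stabilizer of
$B$ in $\so$, and take $0\ne w\in B^\perp$. The linear map
$\Omega\mapsto\ip{\Omega w}{\cdot}|_B$ vanishes on $\mathfrak s$. Its rank on
$\so$ is at least $r-1$, because $\Omega w$ ranges over the hyperplane
$w^\perp$. So $r+\dim\mathfrak s\le\binom n2+1$, and \eqref{dim} gives
$\dim L\le M-1+d$.

Suppose equality holds with $d=3$. Then $\kk=\mathfrak s$. Since $L_0$ is an
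ideal, $\Omega_*$ preserves $B$ and hence lies in $\kk$. Subtracting an element
of $L_0$ from $Q_*$ makes $\Omega_*=0$, and Lemma \ref{dil} contradicts $r<n$.
This proves \eqref{bound}.

If $f$ is definite, every $\Omega_*$ has imaginary spectrum, so Lemma \ref{dil}
gives $d\le1$. Also $\mathfrak s$ has codimension $r(n-r)\ge r$. Hence
$\dim L\le M-1$.

\medskip\noindent (ii) $r=n$. By Proposition \ref{split} and Corollary
\ref{flattr}, we may assume \eqref{quad} with $\tr K=0$ and $K(0)\ne0$. The
trace of the first equation in \eqref{qa} gives $\dddot\tau=0$. Lemma
\ref{cent} and \eqref{dim} give $\dim L\le M-1+d$.

If $d=3$, put $\tau=t^2$ in \eqref{qa} and expand at $t=0$. We find
$[K(0),\Omega]=0$ and $[\dot K(0),\Omega]=-4K(0)\neq0$. Thus $\kk$ is a proper
subalgebra of the centralizer of $K(0)$, and \eqref{bound} follows.

Now let $f$ be definite. From \eqref{qa},
\begin{equation}\label{trK}
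\tau\frac{d}{dt}\tr K^2+4\dot\tau\tr K^2=0 .
\end{equation}
Since $\tr K^2>0$, we get $d\le1$. So $\dim L=M$ means that $d=1$ and
$\dim\kk=\binom{n-1}2$. In that case take a symmetry with $\tau>0$, remove its
$\chi$ by subtracting an element of $L_0$, and turn it into $\dt+J_\Omega$ by
Remark \ref{rect}(ii). The form \eqref{quad} is preserved, although $K$ may
acquire a trace. Now $s=s(\rho)$ and $K(t)=e^{t\Omega}K_0e^{-t\Omega}$.

If the eigenvalues of $K_0$ have multiplicities $l_i$, its centralizer has
codimension $\sum_{i<j}l_il_j$. This equals $n-1$ only for the multiplicities
$n-1$ and $1$. So $K_0=\mathrm{diag}(a,\dots,a,a+c)$ in a suitable basis, and
$\kk=\so(n-1)$. For $n=2$ this is \eqref{trap} after a constant rotation. For
$n\ge3$ each $K(t)$ commutes with $\so(n-1)$ and is therefore diagonal. Its
eigenvalues are constant, so $K(t)=K_0$. Conversely, \eqref{trap} is
non-Galilean, has $\dim\kk=\binom{n-1}2$, and admits a symmetry with $\tau=1$.
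\end{proof}

\begin{rmk}\label{null}
In every indefinite signature, \eqref{bound} is attained with $d=2$ by
\[
iu_t+\Delta u+\ip wx^2u+|u|^2u=0,\qquad \ip ww=0,\quad w\ne0 .
\]
Here $\kk=\{\Omega:\Omega w=0\}$ has dimension $\binom{n-1}2$. Equations
\eqref{qa} and \eqref{qb} admit $\tau=1$, and also $\tau=t$ with $\Omega w=w$
and $A=-1/2$. So this non-Galilean equation has $\dim L=M+1$.
\end{rmk}

\subsection{Algebras intransitive on space}

\begin{prop}\label{intrans}
If $m<n$, then $\dim L\le M$. For definite $f$, equality holds exactly for the
equations equivalent to
\begin{equation}\label{wall}
iu_t+\Delta u+x_n^{-2}\,s\big(x_n^{n/2}|u|\big)\,u=0,\qquad x_n>0,
\end{equation}
where $s(\rho)$ is not a constant multiple of $\rho^{4/n}$.
\end{prop}

\begin{proof}
By \eqref{incl}, $r\le m$ and $\kk\subset\Lambda^2V$. Hence
$\dim L\le\binom{m+2}2+d\le M$, and equality requires $m=r=n-1$ and $d=3$.

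Assume equality, with $f$ definite. Proposition \ref{split} applies with a
single variable $z=x_n$. A change of $z$ and a factor $W(t,z)$ make the
equation flat, with $S=\ip{K(t)y}{y}+S_1(t,z,\rho)$. By Corollary \ref{flattr}
we can also arrange that $\tau$ ranges over the span of $1,t,t^2$.

Since $L_0$ is an ideal, each $\Omega$ in \eqref{flatvf} preserves $V$, and so
acts on $y$ only. The terms of \eqref{class} quadratic in $y$ give \eqref{trK}
for both $\tau=1$ and $\tau=t$, whence $K=0$. The terms linear in $y$ show that
the $y$-components of $\chi$ are affine in $t$. These components and $\Omega$
can therefore be removed by subtracting elements of $L_0$.

The symmetries with $\Omega=0$ and $\chi$ along the $z$-axis thus form a
central extension of $\mathfrak{sl}(2,\R)$ by $\R\dw$. By Levi's theorem it
contains $Q_1,Q_2,Q_3$, with $\tau=1,t,t^2$, such that
\[
[Q_1,Q_2]=Q_1,\qquad [Q_1,Q_3]=2Q_2,\qquad [Q_2,Q_3]=Q_3 .
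\]
Make $Q_1=\dt$ by Remark \ref{rect}(ii). After a constant shift of $z$, the
first relation gives $Q_2=\mathcal D+a\rho\dr+c\dw$ with constants $a,c$. The
other two give
\[
Q_3=t^2\dt+tx^b\partial_b+2at\rho\dr+\big(\tfrac14|x|^2+2ct\big)\dw .
\]
For these three fields \eqref{class} yields, in turn,
\[
S_t=0,\qquad \tfrac12zS_z+a\rho S_\rho+S=0,\qquad c=0,\ a=-\tfrac n4 .
\]
The general solution is \eqref{wall}, after a reflection if $z<0$.

Conversely, \eqref{wall} admits $Q_1,Q_2,Q_3,\dw$ and the translations, boosts
and rotations in $y$, so $\dim L\ge M$ and $d=3$. If it has $m=n$, then
Propositions \ref{trans} and \ref{gal} make it equivalent to \eqref{G2} with
$\sigma=4/n$. By \eqref{coef} this forces $S=\delta\rho^{4/n}+h_0z^{-2}$. For
an element of $L_0$ with $\xi^n\ne0$, equation \eqref{class} then says that
$h_0\xi^nz^{-3}$ is affine in $x$, so $h_0=0$. This is the excluded case.
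\end{proof}

\subsection{Algebras of arbitrary dimension}

In this subsection $f$ is definite. Put $b_l=\binom l2+2l=l(l+3)/2$ and
\[
\Sigma_n=\Big\{e+\sum_i b_{l_i}:\ e\in\{0,1\},\ l_i\ge0,\ \sum_i l_i\le n\Big\},
\qquad \varphi(n)=\Big\lfloor\frac{n^2}4\Big\rfloor+2n+1 .
\]
We shall split off the full orthogonal summands of $\kk$, which produce the
numbers $b_l$. The next two lemmas show that the rest of $\kk$ is too small to
produce new dimensions.

\begin{lem}\label{arith}
Every integer $\mu$ with $0\le\mu\le\varphi(n)$ lies in $\Sigma_n$, except for
$\mu=13$ when $n=4$.
\end{lem}

\begin{proof}
We use induction on $n\ge0$. The cases $\mu\le1$ are trivial. Otherwise let
$l\ge1$ be maximal with $b_l\le\mu$. Since $b_{n+1}>\varphi(n)$, we have
$j=n-l\ge0$. The remainder $\mu_1=\mu-b_l$ is at most $l+1$, and we are done if
$\mu_1\in\Sigma_j$. If not, then by induction either $\mu_1\ge\varphi(j)+1$, or
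$j=4$ and $\mu_1=13=\varphi(4)$. In both cases
\[
0\le\mu_1-\varphi(j)\le\varphi(l+j)-\varphi(j)-b_l\le\tfrac14+\tfrac14\,l(2j+2-l).
\]
In the second case $l\ge12$ and the right side is negative, which is absurd. In
the first case the right side is at least $1$, so $l\le2j+1$. On the other
hand, $l\ge\mu_1-1\ge\varphi(j)\ge2j+1$. Hence $l=2j+1=\varphi(j)$, which gives
$j\le1$, while the displayed inequality gives $l\ge3$. Thus $j=1$, $l=3$ and
$\mu_1=4$, which is the stated exception.
\end{proof}

For a subalgebra $\kk\subset\so(l)$, call a nonzero invariant subspace $E$ a
\emph{block} if $\so(E)\subset\kk$. Every invariant line is a block.

\begin{lem}\label{small}
If $\kk\subset\so(l)$ has no block, then $\dim\kk\le l^2/4$, unless $\kk$ is
one of the irreducible subalgebras $\mathfrak g_2\subset\so(7)$ and
$\mathfrak{spin}(7)\subset\so(8)$, of dimensions $14$ and $21$.
\end{lem}

\begin{proof}
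First let $\kk\ne\so(l)$ be irreducible on $\R^l$. If $\C^l$ is reducible, then
$\kk\subset\mathfrak u(l/2)$ and the bound holds. Otherwise $\kk$ is
semisimple. If it is not simple, then $\C^l=\C^{l_1}\otimes\C^{l_2}$ with
self-dual factors of dimension at least $2$. So
$\dim\kk\le\binom{l_1+1}2+\binom{l_2+1}2$. This is at most $l^2/4$ unless
$l_1=l_2=2$, in which case $\kk=\so(4)$.

Let $\kk$ be simple with $l^2<4\dim\kk$. If $\dim\kk=3$, then $l=3$ and
$\kk=\so(3)$. Otherwise $l<\dim\kk$. The nontrivial irreducible representations
of dimension smaller than the algebra are known \cite{AVE}. Up to automorphisms
they are:
\begin{itemize}
\item $\C^j$, $\Lambda^2$, $S^2$, and $\Lambda^3$ ($j=6,7,8$) for
$\mathfrak{sl}(j)$;
\item $\C^j$ and the spin or half-spin modules ($j\le14$) for $\so(j)$;
\item $\C^{2j}$, $\Lambda^2_0$, and $\Lambda^3_0$ ($j=3$) for
$\mathfrak{sp}(2j)$;
\item the modules of dimensions $7,26,27,56$ for $G_2,F_4,E_6,E_7$.
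\end{itemize}
Those that are orthogonal and satisfy $l^2<4\dim\kk$ have image $\so(l)$,
$\mathfrak g_2$ or $\mathfrak{spin}(7)$. This settles the irreducible case.

Now let $\kk$ be reducible. Let $l_1$ be the largest dimension of an
irreducible summand, and put $l_2=l-l_1\ge2$. If $l_1\le l/2$, then
$\dim\kk\le l(l_1-1)/2<l^2/4$. So assume $l_1>l_2$.

If the projection of $\kk$ to $\so(l_1)$ is not onto, its dimension exceeds
$l_1^2/4$ only when $l_1\ge7$, and then by at most $5$. The bound follows from
\[
\frac{l^2}4-\frac{l_1^2}4-\binom{l_2}2=\frac{l_2(2l_1-l_2+2)}4\ge\frac{l_1+3}2 .
\]
If the projection is onto, then $\kk\cap\so(l_1)$ is an ideal of $\so(l_1)$. It
is nonzero because $\dim\kk>\binom{l_2}2$, and proper because there is no
block. Hence $l_1=4$ and $\dim\kk\le3+3<l^2/4$.
\end{proof}

\begin{prop}\label{spec}
The number $\mu=m+r+\dim\kk$ satisfies $\mu\in\Sigma_m$ and
$\mu+1\in\Sigma_m$.
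\end{prop}

\begin{proof}
If $r=m$, first bring the equation to the form \eqref{prod}. By \eqref{incl},
$\kk\subset\so(V)$ commutes with the orthogonal projection onto $B$. So a block
of dimension at least $2$ lies in $B$ or in $B^\perp$. If $V$ has an invariant
line, then projecting it gives an invariant line in $B$ or in $B^\perp$.

For a block $E$ we have $\kk=\so(E)\oplus(\kk\cap\so(E^\perp))$. Split off
blocks lying in $B$ or $B^\perp$ one at a time. We are left with a subspace
$V'$, of dimension $m'\ge0$, and a subalgebra $\kk'\subset\so(V')$ without
blocks. Put $r'=\dim(B\cap V')$ and $\mu'=m'+r'+\dim\kk'$.

A block of dimension $l$ contributes $b_l$ to $\mu$ if it lies in $B$, and
$\binom{l+1}2=b_{l-1}+1$ otherwise. Since $b_1=2$, adding either number maps
$\Sigma_j$ into $\Sigma_{j+l}$. It is therefore enough to have
$\mu',\mu'+1\in\Sigma_{m'}$.

For $\kk'=\mathfrak g_2$, the number $\mu'$ is $21$ or $28$. For
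$\kk'=\mathfrak{spin}(7)$, it is $29$ or $37$. These cases are covered by Lemma
\ref{arith} and the identities
\[
28=b_6+1,\qquad 29=b_6+b_1,\qquad 37=b_7+b_1,\qquad 38=b_7+b_1+1 .
\]
In all other cases $\mu'+1\le\varphi(m')$ by Lemma \ref{small}, and Lemma
\ref{arith} applies unless $m'=r'=\dim\kk'=4$.

In this last case $\kk'$ is irreducible, since a reducible subalgebra of
$\so(4)$ has dimension at most $3$. Suppose $r=m$. The symmetric matrices
$K(t)$ commute with $\kk'$, so they preserve $V'=\kk'V$ and are scalar on it.
Proposition \ref{split} then gives $\so(V')\subset\kk$, a contradiction. Hence
$r<m$, and some block, of dimension $l$, lies in $B^\perp$. Together with $V'$
it contributes $b_{l-1}+13$ to $\mu$. Since $13,14\in\Sigma_5$, this number and
its successor lie in $\Sigma_{l+4}$. Adding the other blocks completes the
proof.
\end{proof}

\subsection{The classification}

The preceding propositions combine into three theorems. The numbers $N$ and $M$
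are defined in \eqref{NM}.

\begin{thm}\label{T1}
Let $f$ be definite. If \eqref{main} is equivalent to the power-law equation
\eqref{G2}, then $\dim L$ is $N+3$ for $\sigma=4/n$ and $N+2$ otherwise. For
every other equation \eqref{main},
\begin{equation}\label{values}
\dim L=e+\sum_i\frac{l_i(l_i+3)}2,\qquad e\in\{1,2\},\quad \sum_il_i\le n,
\end{equation}
with nonnegative integers $l_i$. Each number \eqref{values} is attained by a
genuine CQNLS equation.
\end{thm}

\begin{proof}
By \eqref{dim}, $\dim L-1=\mu+d$. If $d\le1$, this lies in
$\Sigma_m\subset\Sigma_n$ by Proposition \ref{spec}. If $d\ge2$ and $m<n$, it
lies in $\Sigma_m+b_1\subset\Sigma_n$. If $d\ge2$ and $m=n$, Propositions
\ref{trans} and \ref{gal} give \eqref{G2}.

To realize \eqref{values}, write $x=(y,z)$ with $\dim y=\sum l_i$. Let $K$ be a
constant symmetric matrix acting on $y$ whose distinct eigenvalues have
multiplicities $l_i$. Take the flat equation with
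\[
S=\ip{Ky}{y}+\sum_\alpha z_\alpha^4+g(t)\rho^2+\rho^4 .
\]
The terms in $\rho^4$ and $\rho^2$ of \eqref{class} give $A=-\dot\tau/4$ and
$\tau g^2=\mathrm{const}$. The trace of the terms quadratic in $x$ gives
$16\dot\tau\tr K=n\dddot\tau$. So $\tau$ is an arbitrary constant if $g=1$, and
$\tau=0$ if $g=e^{t^2}$. The quartic and cubic terms show that $\Omega x$ and
$\chi$ have no $z$-components. The remaining conditions are $[K,\Omega]=0$,
$\ddot\chi=4K\chi$ and $\dot\nu=0$. Hence $\dim L$ is $2+\sum b_{l_i}$ for the
first choice of $g$ and $1+\sum b_{l_i}$ for the second.
\end{proof}

For example, the values \eqref{values} are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
n&\dim L&n&\dim L\\\hline
1&1,\dots,4&5&1,\dots,18,\ 21,22\\
2&1,\dots,7&6&1,\dots,24,\ 28,29\\
3&1,\dots,11&7&1,\dots,31,\ 36,37\\
4&1,\dots,13,\ 15,16&8&1,\dots,34,\ 36,\dots,39,\ 45,46
\end{array}
\]

\begin{thm}\label{T2}
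Suppose that $\dim L>M$ and $f$ is definite, or that $\dim L>M+1$ and $f$ is
indefinite. Then \eqref{main} is Galilean, and it is equivalent to a flat
equation with $S$ given by the following table.
\[
\begin{array}{c|l}
\dim L&S\\\hline
N+3&\delta\rho^{4/n}\\
N+2&\delta\rho^\sigma,\quad\sigma\ne0,\,4/n\\
N+1&\kappa\ip xx+s(\rho),\quad\kappa\in\{0,1,-1\}\\
N&s(t,\rho)
\end{array}
\]
Both thresholds are attained by non-Galilean equations. For definite $f$, the
non-Galilean equations with $\dim L=M$ are, up to equivalence, exactly the
anisotropic traps \eqref{trap} with $n\ge2$ and the equations \eqref{wall}.
\end{thm}

\begin{proof}
Combine Propositions \ref{gal}, \ref{trans} and \ref{intrans} with Remark
\ref{null}.
\end{proof}

\begin{thm}\label{T3}
In any signature, a genuine CQNLS equation has $\dim L\le N+1=n(n+3)/2+2$, and
$\dim L\le M$ unless it is Galilean. For $n\ge2$, the value $N+1$ occurs
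exactly for the equations equivalent to
\begin{equation}\label{CQ}
iu_t+\Delta u+\big(\kappa\ip xx+i\gamma\big)u+g_0|u|^2u+q_0|u|^4u=0,
\end{equation}
where $\kappa\in\{0,1,-1\}$, $\gamma\in\R$ and $g_0,q_0\in\C\setminus\{0\}$.
The three values of $\kappa$ give nonisomorphic algebras. For $n=1$ the value
$N+1=4$ occurs for \eqref{CQ} and for exactly one more family,
$S=g_0x^{-1}\rho^2+q_0\rho^4+h_0x^{-2}$.
\end{thm}

\begin{proof}
By \eqref{coef}, being a genuine CQNLS equation is an invariant property.
Suppose $m=n$ and $d\ge2$. Applying \eqref{Phi} to $Q_*$ at $p$ shows that
$\Phi(p,\cdot)$ is a multiple of a single power of $\rho$. This is impossible
at a point where $gq\ne0$. So $m=n$ implies $d\le1$, and both bounds follow
from Propositions \ref{gal}, \ref{trans} and \ref{intrans}.

Since $N+1-M=n-1$, the value $N+1$ arises only from \eqref{G1} when $n\ge2$,
and from \eqref{G1} or \eqref{wall} when $n=1$. The real part of a constant
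potential is removed by a phase factor.

The algebra of \eqref{CQ} is the semidirect sum of $\R\dt\oplus\so$ with the
Heisenberg ideal formed by $\dw$ and the solutions of $\ddot\chi=4\kappa\chi$.
This ideal lies in the kernel of the Killing form. On $c\dt+J_\Omega$ the
Killing form takes the value $8n\kappa c^2+n\tr\Omega^2$, so its signature
determines $\kappa$.
\end{proof}

\section{Relation to the standard CQNLS equation}

The potential in \eqref{CQ} can be traded for time dependent nonlinear
coefficients. Apply Corollary \ref{flattr} with $\beta=0$, $\theta_0=0$,
$R=\dot T^{n/4}e^{-\gamma t}$, and $T=t$, $e^{4t}$ or $\tan2t$ for $\kappa=0$,
$1$ or $-1$, respectively. In each case $\{T;t\}=-8\kappa$. After renaming
variables and constants we obtain
\begin{equation}\label{timedep}
iu_t+\Delta u+g_0\,\tau^{n/2-1}e^{c\int dt/\tau}|u|^2u
+q_0\,\tau^{n-1}e^{2c\int dt/\tau}|u|^4u=0,
\end{equation}
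with $c\in\R$ and $\tau=1$, $t$ or $1+t^2$.

For $n=1$ these are the classes $A_{4.1}$, $A_{4.8}$ and $A_{4.9}$ of
\cite{OG}. The fourth class found there extends to \eqref{wall} with
\[
S=g_0\,x_n^{\,n-2}\rho^2+q_0\,x_n^{\,2n-2}\rho^4+h_0\,x_n^{-2}.
\]
Its algebra falls short of the maximal dimension by $n-1$, which is why it is
extremal only on the line.

By the standard equation we mean \eqref{CQ} with $\kappa=\gamma=0$.

\begin{cor}
Let $n\ge2$. A genuine CQNLS equation is equivalent to a standard one if and
only if $\dim L=N+1$ and its canonical form \eqref{CQ} has $\kappa=\gamma=0$.
\end{cor}

\begin{proof}
By Theorem \ref{T3}, it remains to show that $\gamma=0$ is an invariant
condition when $\kappa=0$. Consider a transformation between two such
equations. The relations $\dot T\tilde g_0=g_0|W|^2$ and
$\dot T\tilde q_0=q_0|W|^4$ make $|W|$ and $\dot T$ constant. By \eqref{coef},
$X$ is then a homothety of $\ip\cdot\cdot$ with constant factor, so it is
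affine in $x$ with constant Jacobian determinant.

For $\theta=\arg W$, the condition $\tilde k=0$ gives
$2\nabla\theta=-X_x^{-1}X_t$. Hence
$\Ima(PW/W)=\Delta\theta=-\frac12\dt\ln|\det X_x|=0$, and
$\dot T\tilde\gamma=\gamma$. Conjugation also preserves the condition
$\gamma=0$.
\end{proof}

\begin{rmk}
For definite $f$, all the canonical forms in Theorem \ref{T2} are flat. So
$\dim L\ge M$ forces the metric $f^{-1}$ to be flat at each time and the drift
$k$ to be removable. For $n\ge2$ this threshold cannot be lowered. The equation
$iu_t+\Delta_{S^n}u+|u|^2u+|u|^4u=0$ on the round sphere admits
$\so(n+1)\oplus\R\dt\oplus\R\dw$, which has dimension $M-1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{GW} L. Gagnon and P. Winternitz, Symmetry classes of variable
coefficient nonlinear Schr\"odinger equations, \emph{J. Phys. A} \textbf{26}
(1993), 7061--7076.

\bibitem{OG} C. \"Ozemir and F. G\"ung\"or, Symmetry classification of variable
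coefficient cubic-quintic nonlinear Schr\"odinger equations,
\emph{J. Math. Phys.} \textbf{54} (2013), 023502; arXiv:1201.4033.

\bibitem{PKE} R. O. Popovych, M. Kunzinger and H. Eshraghi, Admissible
transformations and normalized classes of nonlinear Schr\"odinger equations,
\emph{Acta Appl. Math.} \textbf{109} (2010), 315--359; arXiv:math-ph/0611061.

\bibitem{KP} C. Kurujyibwami and R. O. Popovych, Equivalence groupoids and
group classification of multidimensional nonlinear Schr\"odinger equations,
\emph{J. Math. Anal. Appl.} \textbf{491} (2020), 124271; arXiv:2003.02781.

\bibitem{MP} J. de Dieu Maniraguha and R. O. Popovych, Equivalence groupoids
and group classification of (1+3)-dimensional nonlinear Schr\"odinger
equations, conference abstract, AGMA 2025.

\bibitem{N1} A. G. Nikitin, Group classification of (1+3)-dimensional
Schr\"odinger equations with position dependent mass, arXiv:1701.04276.

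\bibitem{N2} A. G. Nikitin, Symmetries of Schr\"odinger equation with scalar
and vector potentials, arXiv:2005.10305.

\bibitem{KT} B. Kruglikov and D. The, The gap phenomenon in parabolic
geometries, \emph{J. Reine Angew. Math.} \textbf{723} (2017), 153--215;
arXiv:1303.1307.

\bibitem{BO} M. Blau and M. O'Loughlin, Homogeneous plane waves,
\emph{Nuclear Phys. B} \textbf{654} (2003), 135--176.

\bibitem{Mann} L. N. Mann, Gaps in the dimensions of transformation groups,
\emph{Illinois J. Math.} \textbf{10} (1966), 532--546.

\bibitem{DGH} C. Duval, G. Gibbons and P. Horv\'athy, Celestial mechanics,
conformal structures, and gravitational waves, \emph{Phys. Rev. D} \textbf{43}
(1991), 3907--3922.

\bibitem{DT} B. Doubrov and D. The, Maximally degenerate Weyl tensors in
Riemannian and Lorentzian signatures, \emph{Differential Geom. Appl.}
\textbf{34} (2014), 25--44; arXiv:1305.3499.

\bibitem{Olver} P. J. Olver, \emph{Equivalence, Invariants, and Symmetry},
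Cambridge University Press, 1995.

\bibitem{AVE} E. M. Andreev, \`E. B. Vinberg and A. G. \`Elashvili, Orbits of
greatest dimension in semi-simple linear Lie groups,
\emph{Funct. Anal. Appl.} \textbf{1} (1967), 257--261.

\end{thebibliography}

\end{document}
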